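\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pr}{\partial}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{A short proof of the generalized Capelli identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generalized Capelli identity of Mukhin, Tarasov, and
Varchenko is the Cauchy--Binet formula for two explicit rectangular
matrices. The usual proof of that formula applies because one commutator
is symmetric in two of its indices.
\end{abstract}
\maketitle

\section{Introduction}

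For a square matrix $(a_{ij})_{i,j=1}^n$ whose entries need not commute, set
\[
\rdet(a_{ij}):=\sum_{\sigma\in S_n}\sgn(\sigma)\,
a_{1\sigma_1}\cdots a_{n\sigma_n}.
\]
This is the {\it row determinant}. When the entries commute, we write $\det$.

Take an $M\times N$ matrix $X=(x_{ia})$ of independent variables and the
matrix $D=(\pr_{ia})$ of the corresponding partial derivatives. For $M=N$,
Capelli \cite{C} proved that
\begin{equation}\label{capelli}
\rdet\Big(\sum_{a=1}^M x_{ja}\pr_{ia}+(M-i)\delta_{ij}\Big)_{i,j=1}^M
=\det X\,\det D.
\end{equation}

Mukhin, Tarasov, and Varchenko \cite{MTV} found a version of \eqref{capelli}
with a spectral parameter $u$. Let $M,N$ be arbitrary, let $Z$ and $\La$ be
diagonal matrices with complex entries $z_1,\dots,z_N$ and
$\la_1,\dots,\la_M$, and let $G$ be the $M\times M$ matrix with entries
\[
G_{ij}=(\pr_u-\la_i)\delta_{ij}-\sum_{a=1}^N\frac{x_{ja}\pr_{ia}}{u-z_a}.
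\]
Their main theorem, Theorem \ref{main} below, expands $\rdet G$ in the minors
of $X$ and $D$. An equivalent statement is
\begin{equation}\label{block intro}
\prod_{a=1}^N(u-z_a)\,\rdet G=
\rdet\begin{pmatrix}u-Z&X^t\\ D&\pr_u-\La\end{pmatrix}.
\end{equation}
The theorem implies both \eqref{capelli} and the $(\gl_M,\gl_N)$ duality of
the Bethe subalgebras.

\medskip

We know of two earlier proofs. In \cite{MTV}, every entry of $G$ is split
into its summands, so that $\rdet G$ becomes a sum over triples formed by a
permutation and two labelling maps. Normal ordering produces extra terms of
two kinds, and a term of one kind is matched with a term of the other kind
coming from a different triple. This reduces the theorem to the case of
commuting variables, which is deduced from the formula for a block
determinant. Huang and Mukhin \cite{HM} follow the same scheme for
superalgebras.

The second proof is due to Chervov and Falqui \cite[Section 4.3]{CF}, and its
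method was extended by Vicedo and Young \cite{VY}. One checks that the block
matrix in \eqref{block intro} is, up to transposition, a Manin matrix. Then
one applies the Schur complement theorem for Manin matrices. The deduction is
short, but the work lies in that theorem, which is proved in full in
\cite[Section 5]{CFR}.

\medskip

In this paper we start from the factorization
\[
G^t=TQ^t,\qquad
T=\big(\,1\ \ \ -X(u-Z)^{-1}\big),\qquad
Q=\big(\,\pr_u-\La\ \ \ D\,\big),
\]
where $T=(t_{jr})$ and $Q$ have size $M\times(M+N)$. We observe that
{\it the commutator $[G_{ij},t_{kr}]$ is symmetric in $j$ and $k$}.
A determinant alternates these two indices, so inside $\rdet G$ the entries
of $T$ move freely past the entries of $G$. Therefore the usual proof of the
Cauchy--Binet formula works for $TQ^t$, and the terms of that formula are
exactly the terms in Theorem \ref{main}.

This one commutator is the only noncommutative computation in the proof.
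Unlike \cite{MTV}, we commute with whole entries of $G$, so there are no
kinds of terms to classify and match, and there is no separate commutative
case. Unlike \cite{CF}, we need neither the Manin relations nor a Schur
complement theorem. We use no auxiliary algebra and no property of the row
determinant other than its definition.

\medskip

The technique of cancellation is not new. Working from the last row to the
first and pairing permutations that differ by a transposition occur already
in \cite{MTV}. Caracciolo, Sokal, and Sportiello \cite{CSS} use the same
pairing, their Involution Lemma, to prove noncommutative Cauchy--Binet
formulas with a correction term as in \eqref{capelli}. Chervov, Falqui, and
Rubtsov \cite[Section 6]{CFR} generalize those formulas by means of a
condition stated in a Grassmann algebra, and they also treat the case with no
correction. Our symmetry is a condition of this type. What appears to be new
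is that the above factorization of $G$ has this symmetry, and that nothing
more is needed for the theorem of \cite{MTV}.

\medskip

Section \ref{identities} contains the identity, its corollaries, and the
proof. The proof is in Section \ref{proof} and can be read directly after
Section \ref{statement}. In Section \ref{bethe} we derive the duality. All
theorems and corollaries below are due to \cite{MTV}.

\section{Identities}\label{identities}

\subsection{The main identity}\label{statement}
Let $M,N$ be positive integers, and let $h$, $z_1,\dots,z_N$,
$\la_1,\dots,\la_M$ be arbitrary complex numbers. As above,
$Z=\operatorname{diag}(z_1,\dots,z_N)$ and
$\La=\operatorname{diag}(\la_1,\dots,\la_M)$.

Our computations take place in the algebra generated by the rational
functions $f(u)$ and by elements $p_u$, $x_{ia}$, $p_{ia}$, where
$1\le i\le M$ and $1\le a\le N$. The relations are
\[
[p_u,f(u)]=hf'(u),\qquad [p_{ia},x_{ia}]=h,
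\]
and all other pairs of generators commute. For $h=1$ we identify $p_u$ with
$\pr_u$ and $p_{ia}$ with $\pr_{ia}$.

Put $X=(x_{ia})$ and $P=(p_{ia})$. For $A\subset\{1,\dots,M\}$ and
$B\subset\{1,\dots,N\}$, denote by $X_{AB}$ and $P_{AB}$ the submatrices with
rows in $A$ and columns in $B$, both taken in increasing order. Let
$G=(G_{ij})_{i,j=1}^M$, where
\[
G_{ij}:=(p_u-\la_i)\delta_{ij}-\sum_{a=1}^N\frac{x_{ja}p_{ia}}{u-z_a}.
\]

\begin{theorem}\label{main}
We have
\begin{multline}\label{identity}
\prod_{a=1}^N(u-z_a)\,\rdet G\\
=\sum_{|A|=|B|}(-1)^{|A|}\prod_{a\notin B}(u-z_a)
\prod_{i\notin A}(p_u-\la_i)\,\det X_{AB}\,\det P_{AB},
\end{multline}
where $A$ and $B$ run over subsets of $\{1,\dots,M\}$ and $\{1,\dots,N\}$,
respectively, and the determinant of the empty matrix is $1$.
\end{theorem}

We postpone the proof to Section \ref{proof}.

\subsection{A formula with a block matrix}

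\begin{cor}
We have
\[
\prod_{a=1}^N(u-z_a)\,\rdet G=
\rdet\begin{pmatrix}u-Z&X^t\\ P&p_u-\La\end{pmatrix}.
\]
\end{cor}

\begin{proof}
Consider a nonzero term of the row determinant on the right. Let $B$ be the
set of those among the first $N$ rows in which the term avoids the diagonal.
In a row $b\in B$ it uses a column $N+\alpha(b)$, where $\alpha$ is a
bijection of $B$ onto a subset $A\subset\{1,\dots,M\}$. In a row $N+i$ with
$i\in A$ it must then use a column $\beta(i)$, where $\beta:A\to B$ is a
bijection. All its other factors are diagonal entries.

If $\alpha$ and $\beta$ are increasing, the permutation is a product of $|A|$
disjoint transpositions. Hence in general its sign is
$(-1)^{|A|}\sgn(\alpha)\sgn(\beta)$. Summation over $\alpha$ and $\beta$
gives the term of \eqref{identity} labelled by $A,B$.
\end{proof}

\subsection{A symmetry between $M$ and $N$}
Take a second pair of variables $v,p_v$ with the same relations as $u,p_u$,
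and let $H=(H_{ab})_{a,b=1}^N$, where
\[
H_{ab}:=(p_v-z_a)\delta_{ab}-\sum_{i=1}^M\frac{x_{ib}p_{ia}}{v-\la_i}.
\]

\begin{cor}\label{MN}
There are elements $C_{kl}$ of the subalgebra generated by all $x_{ia}$ and
$p_{ia}$ such that
\begin{align*}
\prod_{a=1}^N(u-z_a)\,\rdet G&=\sum_{k=0}^N\sum_{l=0}^M C_{kl}\,u^kp_u^l,\\
\prod_{i=1}^M(v-\la_i)\,\rdet H&=\sum_{k=0}^N\sum_{l=0}^M C_{kl}\,v^lp_v^k.
\end{align*}
\end{cor}

\begin{proof}
Expanding the products on the right of \eqref{identity} gives the first
formula and defines $C_{kl}$. Now apply Theorem \ref{main} with
$N,M,\La,Z,X^t,P^t$ in place of $M,N,Z,\La,X,P$. It expresses the left hand
side of the second formula as
\[
\sum_{|A|=|B|}(-1)^{|A|}\prod_{i\notin A}(v-\la_i)
\prod_{a\notin B}(p_v-z_a)\,\det X_{AB}\,\det P_{AB},
\]
and here the coefficient of $v^lp_v^k$ is $C_{kl}$.
\end{proof}

\subsection{A reduction to the Capelli identity}
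Let $h=1$, $M=N$, and $Z=\La=0$. Then
$G_{ij}=u^{-1}\big(u\pr_u\,\delta_{ij}-\sum_a x_{ja}\pr_{ia}\big)$. Moving the
factors $u^{-1}$ to the left by the rule $(u\pr_u)u^{-1}=u^{-1}(u\pr_u-1)$,
we get
\[
u^M\rdet G=\rdet\Big((u\pr_u-M+i)\delta_{ij}
-\sum_{a=1}^Mx_{ja}\pr_{ia}\Big)_{i,j=1}^M.
\]
Apply both sides of \eqref{identity} to a polynomial in the variables
$x_{ia}$. On the left $u\pr_u$ acts by zero, and on the right only the term
with $|A|=M$ survives. The result is \eqref{capelli} multiplied by $(-1)^M$.

\subsection{Proof of Theorem \ref{main}}\label{proof}
Consider the $M\times(M+N)$ matrices
\[
T=(t_{jr}):=\big(\,1\ \ \ -X(u-Z)^{-1}\big),\qquad
Q=(q_{ir}):=\big(\,p_u-\La\ \ \ P\,\big).
\]
The entries of $T$ commute with each other, and so do the entries of $Q$.
We have
\begin{equation}\label{factor}
G_{ij}=\sum_{r=1}^{M+N}t_{jr}\,q_{ir}.
\end{equation}
The commutator $[G_{ij},t_{kr}]$ is symmetric in $j$ and $k$. Indeed, it is
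zero for $r\le M$, and for $r=M+a$ it equals
\begin{equation}\label{sym}
\Big[\,G_{ij}\,,\,-\frac{x_{ka}}{u-z_a}\,\Big]
=h\,\frac{\delta_{ij}\,x_{ka}+\delta_{ik}\,x_{ja}}{(u-z_a)^2}.
\end{equation}

We substitute \eqref{factor} into $\rdet G$ one row at a time, beginning with
the last. For $m=0,\dots,M$, put
\[
\Delta_m:=\sum_{r_{m+1},\dots,r_M}\ \sum_{\sigma\in S_M}\sgn(\sigma)
\Big(\prod_{k>m}t_{\sigma_kr_k}\Big)\,
G_{1\sigma_1}\cdots G_{m\sigma_m}\,
\Big(\prod_{k>m}q_{kr_k}\Big).
\]
For $m\ge1$, write $G_{m\sigma_m}=\sum_{r_m}t_{\sigma_mr_m}q_{mr_m}$ in
$\Delta_m$ and move $t_{\sigma_mr_m}$ to the left. We obtain $\Delta_{m-1}$
and, for each $i<m$, an additional sum. It differs from $\Delta_{m-1}$ in that
$t_{\sigma_mr_m}$ is deleted and $G_{i\sigma_i}$ is replaced by
$[G_{i\sigma_i},t_{\sigma_mr_m}]$. By the symmetry, exchanging $\sigma_i$ and
$\sigma_m$ in this sum reverses $\sgn(\sigma)$ and changes nothing else, so
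the sum is zero. Thus $\rdet G=\Delta_M=\dots=\Delta_0$, that is,
\begin{equation}\label{CB}
\rdet G=\sum_{r_1,\dots,r_M}\det(t_{jr_k})_{j,k=1}^M\ q_{1r_1}\cdots q_{Mr_M}
=\sum_R\det T_R\,\det Q_R.
\end{equation}
Here $R$ runs over the sets of $M$ columns, and $T_R$, $Q_R$ are the
corresponding square submatrices. The last equality holds because
$\det(t_{jr_k})$ is alternating in $r_1,\dots,r_M$.

It remains to read off the minors. A set $R$ consists of the columns $i\le M$
with $i\notin A$ and the columns $M+a$ with $a\in B$, for a unique pair $A,B$
with $|A|=|B|$. For $i\le M$, the $i$-th columns of $T$ and $Q$ vanish outside
the $i$-th row. Expansion along these columns gives
\[
\det T_R=\pm\,\frac{(-1)^{|A|}\det X_{AB}}{\prod_{a\in B}(u-z_a)},\qquad
\det Q_R=\pm\prod_{i\notin A}(p_u-\la_i)\,\det P_{AB},
\]
with the same sign in both formulas. Since $\det X_{AB}$ commutes with $p_u$,
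formula \eqref{CB} multiplied on the left by $\prod_{a=1}^N(u-z_a)$ is
\eqref{identity}. \qed

\begin{rem}
The terms cancel in pairs and we never divide by an integer, so the proof is
valid over every field.
\end{rem}

\begin{rem}
Formula \eqref{CB} does not require $Z$ and $\La$ to be diagonal,
cf.~\cite{VY}. For arbitrary complex matrices $Z,\La$, define $T,Q$ as above
and $G$ by \eqref{factor}. The derivative of $(u-Z)^{-1}$ is $-(u-Z)^{-2}$,
and hence
\[
[G_{ij},t_{k,M+a}]=h\,(\delta_{ij}\,y_{ka}+\delta_{ik}\,y_{ja}),
\qquad (y_{ja}):=X(u-Z)^{-2}.
\]
This replaces \eqref{sym}, and the rest of the derivation of \eqref{CB} is
unchanged.
\end{rem}

\section{The duality of the Bethe subalgebras}\label{bethe}

\subsection{The Bethe subalgebras}
Write $\bs z=(z_1,\dots,z_N)$ and $\bs\la=(\la_1,\dots,\la_M)$. Let
$E_{ij}^{(a)}\in(U\gl_M)^{\otimes N}$ be the matrix unit $E_{ij}\in\gl_M$
placed in the $a$-th factor. The expansion
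\[
\rdet\Big((\pr_u-\la_i)\delta_{ij}
-\sum_{a=1}^N\frac{E_{ji}^{(a)}}{u-z_a}\Big)_{i,j=1}^M
=\sum_{l=0}^M g_l(u)\,\pr_u^l
\]
defines rational functions $g_l(u)$ with values in $(U\gl_M)^{\otimes N}$.
The {\it Bethe subalgebra} $\mathcal G(M,N,\bs z,\bs\la)$ is generated by
their values at the points $u\notin\{z_1,\dots,z_N\}$. Equivalently, it is
generated by the coefficients of the polynomials obtained from the $g_l(u)$ by
clearing denominators. It is commutative \cite{T}, but we do not use this
fact.

\subsection{The duality}
The algebras $(U\gl_M)^{\otimes N}$ and $(U\gl_N)^{\otimes M}$ act on
polynomials in the variables $x_{ia}$ through the homomorphisms
\[
\pi^{(M)}:E_{ij}^{(a)}\mapsto x_{ia}\pr_{ja},\qquad
\pi^{(N)}:E_{ab}^{(i)}\mapsto x_{ia}\pr_{ib}.
\]

\begin{theorem}
We have
\[
\pi^{(M)}\big(\mathcal G(M,N,\bs z,\bs\la)\big)
=\pi^{(N)}\big(\mathcal G(N,M,\bs\la,\bs z)\big).
\]
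Both algebras are generated by the operators $C_{kl}$ of Corollary \ref{MN}
with $h=1$.
\end{theorem}

\begin{proof}
The map $\pi^{(M)}$ sends the row determinant above to $\rdet G$. By
Corollary \ref{MN},
\[
\prod_{a=1}^N(u-z_a)\ \pi^{(M)}\big(g_l(u)\big)=\sum_{k=0}^NC_{kl}\,u^k.
\]
The values of a polynomial on an infinite set span the same space as its
coefficients, so the first algebra is generated by the $C_{kl}$. The same
argument with $\pi^{(N)}$ and $H$ shows that the second algebra is generated
by them too.
\end{proof}

\end{document}
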